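\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal E}
\renewcommand{\P}{\mathbf P}

\title{Nonconcentration of return times by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Gurel-Gurevich and
Nachmias that return times of simple random walk on an infinite graph have
heavy tails and do not concentrate. If $\tau$ is the return time to a vertex
$v$ of degree $d_v$, we obtain
\[
\P_v(\tau\ge t)\ge\frac1{d_v\sqrt{2t}}\quad(t\ge1)
\qquad\text{and}\qquad
\P_v(\tau=t\mid\tau\ge t)\le\frac{\log(2d_v^2t)}{t-3}\quad(t\ge4).
\]
The first bound comes from the fact that a concave function lies above its
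chords, and the second from one use of the Cauchy--Schwarz inequality.
The argument also shows that the half-line minimizes $d_v\P_v(\tau\ge t)$,
which answers a question of the same authors, and it gives the optimal
coefficient of $t^{-1}\log t$ in the second bound.
\end{abstract}

\section{Introduction}

\subsection{Return times}

Let $X$ be simple random walk on a graph $G$, write $\P_v$ for its law when
$X_0=v$, and put $\tau_v=\min\{t\ge1:X_t=v\}$, with $\min\emptyset=\infty$.
The main result of Gurel-Gurevich and Nachmias
\cite[Theorems 1.1 and 1.2]{GN} is that, on every infinite connected graph
with finite degrees,
\[
\P_v(\tau_v\ge t)\ge\frac{c}{d_v\sqrt t}
\qquad\text{and}\qquad
\P_v(\tau_v=t\mid\tau_v\ge t)\le\frac{C\log(d_vt)}t .
\]
Their proof gives $c=1/4$ and $C=50$. This paper gives a simpler proof of
both inequalities, in the following stronger form. Here $\P^\N$ refers to
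the walk on the half-line $\N=\{0,1,\ldots\}$.

\begin{theorem}\label{thm:tail}
If $v$ is a vertex of an infinite, connected, locally finite graph, then for
every integer $t\ge1$,
\[
\P_v(\tau_v\ge t)\ge\frac{\P^\N_0(\tau_0\ge t)}{d_v}\ge\frac1{d_v\sqrt{2t}}.
\]
\end{theorem}

\begin{theorem}\label{thm:hazard}
If $v$ is a vertex of an infinite, connected, locally finite graph, then for
every integer $t\ge4$,
\[
\P_v(\tau_v=t\mid\tau_v\ge t)\le\frac{\log(2d_v^2t)}{t-3}.
\]
For every integer $t\ge1$, the left-hand side is at most $4\log(d_vt)/t$.
\end{theorem}

In \cite{GN}, the tail bound is obtained by separating a transient case,
locating a level set of a voltage at effective resistance about $\sqrt t$
from $v$, and estimating both the chance of reaching that set and the time
needed to come back. We keep one observation from that proof: the voltage of
a unit current changes by at most $1$ along each edge. Along the walk it is
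therefore a martingale with bounded increments, and we compare this
martingale directly with the walk on $\N$. No resistance has to be estimated.
The method of comparison, an induction with linearly interpolated random
walk probabilities, is due to Bentkus \cite{B}; see also Dzindzalieta
\cite{D}. The case we need is proved in Lemma~\ref{lem:chord}.

For nonconcentration, \cite{GN} applies the spectral theorem to the killed
walk, splits the spectrum into two parts, and then deduces the bound for odd
times from the one for even times. We keep their use of path reversal, but
apply it to the \emph{tail} of $\tau_v$, which turns out to be a Dirichlet
energy. Cauchy--Schwarz then shows that the tail is log-convex along even
times, and since tails are monotone, this handles both parities at once.
Log-convexity of passage time distributions is a classical feature of
reversible chains, usually derived from the spectral representation; see
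Keilson \cite{K} and Aldous and Fill \cite[Chapter 3]{AF}. Related
nonconcentration bounds for hitting times in finite chains were proved by
Norris, Peres and Zhai \cite{NPZ}.

Section~\ref{sec:proof} contains the whole proof of the two theorems.
Section~\ref{sec:sharp} is a supplement showing that they are sharp.

\subsection{Extensions and questions}

Gurel-Gurevich and Nachmias ask \cite[Section 1.3]{GN} whether the half-line
has the smallest return time tail, at every time, among infinite connected
graphs rooted at a vertex of degree one. The case $d_v=1$ of
Theorem~\ref{thm:tail} says that it does.

They also construct a graph of bounded degree on which the order
$t^{-1}\log t$ is attained infinitely often, and use it for a separate result
on collisions in combs, which we do not treat. Our example in
Section~\ref{sec:sharp} attains the optimal coefficient, but its degrees are
unbounded. We have not determined the optimal coefficient for graphs of
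bounded degree.

\subsection{Notation}

We write $y\sim x$ for adjacency and $d_x$ for the degree of $x$. Loops and
multiple edges are allowed, and sums over neighbors or edges are taken with
multiplicity. Logarithms are natural.

\section{Proof of Theorems \ref{thm:tail} and \ref{thm:hazard}}
\label{sec:proof}

For integers $n,k\ge0$ let
\[
w_n(k)=\P^\N_k(X_0,\ldots,X_n\ne0),
\]
and extend $w_n$ to $[0,\infty)$ by linear interpolation. Thus
$0\le w_n\le1$, and $w_n(a)=a\,w_n(1)$ for $0\le a\le1$.

\begin{lemma}\label{lem:chord}
If $Y\ge0$ is a random variable with mean $a$ and $|Y-a|\le1$, then
$\E\,w_n(Y)\ge w_{n+1}(a)$ for all $n\ge0$.
\end{lemma}

\begin{proof}
For integers $k\ge1$, conditioning on the first step gives
\[
\tfrac12\bigl(w_n(k-1)+w_n(k+1)\bigr)=w_{n+1}(k)\le w_n(k).
\]
Hence $w_n$ is concave. By interpolation, the equality holds for all real
$k\ge1$. If $a\ge1$, bound $w_n$ from below by its chord over $[a-1,a+1]$.
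The expectation of the chord at $Y$ is its value at $a$, namely
$w_{n+1}(a)$. If $a<1$, the chord over $[0,2]$ gives
$\E\,w_n(Y)\ge a\,w_n(2)/2=a\,w_{n+1}(1)=w_{n+1}(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
We may assume $t\ge2$. Let $B$ be the ball of radius $t$ about $v$, and let
$g(x)$ be the probability that the walk from $x$ visits $B^c$ before $v$,
counting time $0$ as a visit. Then $g(v)=0$, $g=1$ on $B^c$, and $g$ is
harmonic on $B\setminus\{v\}$. Put $I=\sum_{y\sim v}g(y)$, which is positive
because the graph is infinite and connected.

Suppose that $x\sim y$ and $g(x)<g(y)$. The set $A=\{z:g(z)\le g(x)\}$
contains $v$ and lies in the finite set $B$. Using harmonicity, and then
cancelling the edges inside $A$, we get
\[
I=\sum_{z\in A}\ \sum_{z'\sim z}\bigl(g(z')-g(z)\bigr)
 =\sum_{z\in A}\ \sum_{z'\sim z,\ z'\notin A}\bigl(g(z')-g(z)\bigr)
 \ge g(y)-g(x),
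\]
since all terms of the last sum are positive. So $g/I$ changes by at most $1$
along each edge.

It follows that, under $\P_v$, the process $M_s=g(X_{s\wedge\tau_v})/I$,
$1\le s\le t-1$, is a nonnegative martingale with increments bounded by $1$.
Its initial value $M_1$ lies in $[0,1]$ and has mean $1/d_v$. Since
$M_{t-1}=0$ on $\{\tau_v<t\}$, Lemma~\ref{lem:chord}, applied conditionally
at each step, gives
\[
\P_v(\tau_v\ge t)\ge\E_v w_0(M_{t-1})\ge\cdots\ge\E_v w_{t-2}(M_1)
=\frac{w_{t-2}(1)}{d_v}=\frac{\P^\N_0(\tau_0\ge t)}{d_v}.
\]

For the second inequality, let $m=\lfloor(t-1)/2\rfloor$. The classical
formula for the one-dimensional walk \cite[Section III.3]{F} gives
\[
\P^\N_0(\tau_0\ge t)=\binom{2m}{m}4^{-m}=\prod_{j=1}^m\frac{2j-1}{2j}
\ge\prod_{j=1}^m\sqrt{\frac{4j-3}{4j+1}}
=\frac1{\sqrt{4m+1}}\ge\frac1{\sqrt{2t}}.\qedhere
\]
\end{proof}

For the second theorem we use the analogues of $w_n$ on $G$ itself, together
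with the Dirichlet form:
\[
u_n(x)=\P_x(X_0,\ldots,X_n\ne v),\qquad
\D(f,g)=\sum_{\text{edges }xy}\bigl(f(x)-f(y)\bigr)\bigl(g(x)-g(y)\bigr).
\]
Each $u_n$ equals $1$ outside a finite set, so the sums below have only
finitely many nonzero terms.

\begin{lemma}\label{lem:energy}
For all $i,j\ge0$ we have $\D(u_i,u_j)=d_v\,\P_v(\tau_v\ge i+j+2)$.
\end{lemma}

\begin{proof}
For $x\ne v$, conditioning on the first step and then reversing paths gives
\begin{align*}
\sum_{y\sim x}\bigl(u_i(x)-u_i(y)\bigr)
&=d_x\bigl(u_i(x)-u_{i+1}(x)\bigr)\\
&=d_x\P_x(\tau_v=i+1)=d_v\P_v(X_{i+1}=x,\ \tau_v>i+1).
\end{align*}
Multiply by $u_j(x)$ and sum over $x\ne v$. The left side becomes
$\D(u_i,u_j)$, because $u_j(v)=0$. By the Markov property, the right side
becomes $d_v\P_v(\tau_v>i+1+j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hazard}]
Write $q_t=\P_v(\tau_v\ge t)>0$. By Lemma~\ref{lem:energy}, the
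Cauchy--Schwarz inequality for $\D(u_{n-1},u_{n+1})$ reads
\[
q_{2n+2}^2\le q_{2n}\,q_{2n+4}\qquad(n\ge1).
\]
So the ratios $q_4/q_2,\ q_6/q_4,\ldots$ are nondecreasing, and each is at
least the geometric mean of those before it. Given $t\ge4$, choose $n\ge1$
with $t\in\{2n+2,2n+3\}$. Then
\[
\frac{q_{t+1}}{q_t}\ge\frac{q_{2n+4}}{q_{2n+2}}
\ge\Bigl(\frac{q_{2n+2}}{q_2}\Bigr)^{1/n}
\ge q_t^{1/n}\ge1-\frac{\log(1/q_t)}n .
\]
Since $2n\ge t-3$, Theorem~\ref{thm:tail} yields
\[
\P_v(\tau_v=t\mid\tau_v\ge t)=1-\frac{q_{t+1}}{q_t}
\le\frac{2\log(1/q_t)}{t-3}\le\frac{\log(2d_v^2t)}{t-3}.
\]

For $t\ge6$ this is at most $4\log(d_vt)/t$. For $t\le5$ we have
$4\log(d_vt)/t\ge1$ unless $d_v=t=1$. In that case $v$ has no loop, so
$\P_v(\tau_v=1)=0$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

On the half-line with $d-1$ leaves attached to $0$, an example from
\cite{GN}, the first inequality of Theorem~\ref{thm:tail} is an equality at
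$v=0$ for all $t\ge3$. Attaching leaves at other vertices shows that
Theorem~\ref{thm:hazard} is asymptotically exact.

\begin{theorem}\label{thm:sharp}
There is a recurrent, locally finite, infinite tree with a vertex $0$ such
that
\[
\limsup_{t\to\infty}\frac t{\log t}\,\P_0(\tau_0=t\mid\tau_0\ge t)=1 .
\]
\end{theorem}

We follow the plan of \cite[Section 4]{GN}, which places larger and larger
traps along $\N$. The traps there are expanders, and ours are bunches of
leaves.

\subsection{A single trap}

\begin{lemma}\label{lem:trap}
Fix $h\ge1$ and a graph $G'$ obtained from $\N$ by attaching finitely many
leaves to vertices in $\{1,\ldots,h-1\}$. Attach $m$ new leaves to $h$. As
$m\to\infty$, there are times $t=t(m)\to\infty$ at which the resulting graph
satisfies
\[
\P_0(\tau_0=t\mid\tau_0\ge t)\ge(1-o(1))\frac{\log t}t .
\]
\end{lemma}

\begin{proof}
Constants $C$ may depend on $G'$ and $h$ but not on $m$, and may change from
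one occurrence to the next. Let $K$ be the number of visits to the new leaves
before $\tau_0$. Deleting the steps to and from those leaves produces a
simple random walk on $G'$, whose return time $\tau'$ satisfies
$\tau_0=\tau'+2K$.

Put $N=mh+1$ and $\theta=1-1/N$. The walk reaches $h$ before returning to $0$
with probability $1/h$. An excursion from $h$ visits a new leaf with
probability $m/(m+2)$, and visits $0$ with probability $1/(h(m+2))$. Hence
$\P_0(K\ge k)=\theta^k/h$ for $k\ge1$.

If $G'$ is cut off at a vertex $L>h$ of $\N$, the mean return time to $0$ is
twice the number of edges, which is at most $CL$. The walk reaches $L$ before
returning with probability $1/L$. Markov's inequality with
$L=\lceil\sqrt N\,\rceil$ thus gives, for large $m$,
\[
\P_0(\tau'>2N)\le\frac1L+\frac{CL}N\le\frac C{\sqrt N}.
\]
If $\tau_0>2k$, then $K>k-N$ or $\tau'>2N$. Therefore, for
$1\le k\le\frac12N\log N$,
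\begin{equation}\label{eq:trap}
\frac{\theta^k}h\le\P_0(\tau_0>2k)\le\theta^{k-N}+\frac C{\sqrt N}
\le C\theta^k .
\end{equation}

Consider the last $j=\lfloor N\sqrt{\log N}\rfloor$ integers $k$ in this
range. By \eqref{eq:trap}, the corresponding ratios
$\P_0(\tau_0>2k)/\P_0(\tau_0>2k-2)$ have product at most $C\theta^j$. One of
them is therefore at most $C^{1/j}\theta=1-(1-o(1))/N$. Take $t=2k$ for this
$k$. Since $\tau_0$ is even, the ratio equals
$1-\P_0(\tau_0=t\mid\tau_0\ge t)$. Finally $t=(1+o(1))N\log N$, so
$1/N=(1+o(1))t^{-1}\log t$.
\end{proof}

\subsection{The full construction}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Start with $\N$ and $h_0=t_0=1$. At stage $i\ge1$, choose
$h_i>\max(h_{i-1},t_{i-1})$. By Lemma~\ref{lem:trap}, we can attach finitely
many leaves to $h_i$ so that, for some $t_i>t_{i-1}$,
\[
\P_0(\tau_0=t_i\mid\tau_0\ge t_i)
\ge\Bigl(1-\frac1i\Bigr)\frac{\log t_i}{t_i}.
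\]
Later stages change the graph only at distance greater than $t_i$ from $0$,
so all these inequalities hold in the limiting tree. This tree is locally
finite. It is recurrent, since deleting the steps to and from the added
leaves gives the walk on $\N$. The upper limit is thus at least $1$, and by
Theorem~\ref{thm:hazard} it is at most $1$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AF}
D.~Aldous and J.~A. Fill.
\emph{Reversible Markov Chains and Random Walks on Graphs}.
Unfinished monograph, 2002.

\bibitem{B}
V.~Bentkus.
An inequality for large deviation probabilities of sums of bounded i.i.d.\
random variables.
\emph{Lithuanian Math. J.} \textbf{41} (2001), 112--119.

\bibitem{D}
D.~Dzindzalieta.
Random walks maximizing the probability to visit an interval.
arXiv:1305.6735.

\bibitem{F}
W.~Feller.
\emph{An Introduction to Probability Theory and Its Applications}, Vol.~I,
3rd ed. Wiley, 1968.

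\bibitem{GN}
O.~Gurel-Gurevich and A.~Nachmias.
Nonconcentration of return times.
\emph{Ann. Probab.} \textbf{41} (2013), 848--870. arXiv:1009.1438.

\bibitem{K}
J.~Keilson.
\emph{Markov Chain Models: Rarity and Exponentiality}.
Springer, 1979.

\bibitem{NPZ}
J.~Norris, Y.~Peres and A.~Zhai.
Surprise probabilities in Markov chains.
arXiv:1408.0822.

\end{thebibliography}

\end{document}
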